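# Heavy-ball momentum cannot beat the silver exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the optimal convergence exponent of the heavy-ball method on smooth convex functions. With arbitrary predetermined nonnegative step sizes and momenta, the best possible worst-case error after $K$ steps is $K^{-p+o(1)}$, where $p=\log_2(1+\sqrt2)\approx1.2716$. Gradient descent already attains this exponent without momentum. The lower bound covers every splitting integrator with nonnegative coefficients for a low-resolution ODE, so it measures the cost of omitting Nesterov's gradient correction. It also shows that randomized heavy-ball schedules are polynomially faster than all deterministic ones.

## 1. Introduction

Shi, Du, Su and Jordan [1] showed that symplectic Euler discretization gives Nesterov's rate $O(K^{-2})$ when applied to a *high-resolution* ODE, one containing the gradient correction $\nabla^2f(X)\dot X$. They suggested that this term is crucial for acceleration, and asked for this to be formalized and proved.

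Without that term, symplectic Euler for $\ddot X+\gamma(t)\dot X+b(t)\nabla f(X)=0$ is the heavy-ball method
$$x_{k+1}=x_k-\eta_k\nabla f(x_k)+\beta_k(x_k-x_{k-1}),\qquad x_{-1}=x_0. \tag{HB}$$
The question is how fast (HB) can be when its schedule $(\eta_k,\beta_k)_{k<K}$ is designed freely.

### Previous results

Throughout, $p=\log_2(1+\sqrt2)$.

* Constant parameters do not give acceleration on strongly convex functions (Goujaud, Taylor and Dieuleveut [2]).
* With $\beta_k=0$, the silver step sizes of Altschuler and Parrilo [3] give $f(x_K)-f^\star=O(L\|x_0-x^\star\|^2K^{-p})$ for convex $L$-smooth $f$ and $K=2^j-1$. Padding with zero steps covers all $K$.
* For $\beta_k=0$, Ye and Liu [4] proved that the exponent $p$ is optimal, building on [5, 6]. Jeong and Hong [7] proved optimality up to a constant factor.
* With momentum, the best lower bound was $\Omega(K^{-(1+\sqrt5)/2}/\log K)$, proved by Ma and Zhang [8] for $0\le\beta_k<1$. They raise the question whether momentum can improve on the silver exponent.
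* He and Zhang [9] gave *randomized* schedules with $\eta_k,\beta_k\ge0$ whose expected error is $O(K^{-3/2})$.

So even for $\beta_k<1$, the deterministic exponent was only known to lie between $1.271\ldots$ and $1.618\ldots$. We close this gap.

### New results

**Theorem 1.** *For every $q>p$ there is $c_q>0$ with the following property. Let $K\ge1$ and $L>0$, and let $\eta_k,\beta_k\ge0$ be arbitrary. There are a convex $L$-smooth function $f$ on $\mathbb R^{2K+1}$, a minimizer $x^\star$, and a point $x_0$ with $\|x_0-x^\star\|\le1$, such that (HB) satisfies*
$$f(x_K)-f(x^\star)\ge c_qLK^{-q}\qquad\text{and}\qquad\|\nabla f(x_K)\|\ge c_qLK^{-q}.$$

Together with [3], this shows that the optimal worst-case function error of (HB) is $K^{-p+o(1)}$. Since $p<3/2$, the rate of [9] cannot be derandomized.

The theorem also covers any predetermined composition, started from $v=0$, of the maps
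$$v\leftarrow v-h\nabla f(x),\qquad x\leftarrow x+hv,\qquad v\leftarrow hv,$$
with a separate coefficient $h\ge0$ at each use and $K$ gradient evaluations in all. Such a scheme is (HB) when each gradient evaluation is followed by a drift and all coefficients are positive. The remaining cases follow by the continuity argument of Section 2. This class includes symplectic Euler and leapfrog with any damping and any variable steps. Its best exponent is $p$, whereas the gradient correction gives exponent $2$.

For the particular low-resolution scheme whose convergence was left unresolved in [1, Appendix D.2.1], we prove more.

**Theorem 2.** *Fix $L,s>0$, and let $\beta_k=k/(k+3)$ and $\eta_k=s\beta_k$. The worst-case value of $f(x_K)-f(x^\star)$, over convex $L$-smooth $f$ and $\|x_0-x^\star\|\le1$, grows at least exponentially in $K$.*

Theorem 1 concerns the last iterate and determines the exponent, not the rate up to a constant. We do not treat negative coefficients, adaptive schedules or strong convexity.

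### Method

We build $f$ as a chain of pieces, each passing motion to a new coordinate. This architecture comes from [5, 6] and was adapted to momentum in [8]. The ideas of bending the gradient and of shielding a new coordinate from older ones come from [4].

The main new ingredient is Lemma 7. It shows that when momentum carries a total gradient weight much larger than the number of steps, a suitable objective amplifies the velocity. This holds however irregular the schedule is. A schedule can avoid amplification only by concentrating its weight in short, well-separated bursts. A bending construction that works under momentum (Lemma 5) then exploits these bursts almost as efficiently as long steps of gradient descent. Section 7 combines the two mechanisms.

## 2. Links

By scaling we take $L=2$ and $x^\star=0$. For fixed $K$, the iterates depend continuously on the coefficients and on the initial velocity. This continuity is uniform over all admissible $f$ and $x_0$, because $\nabla f$ is $2$-Lipschitz and vanishes at $0$. So it suffices to prove the bounds, with uniform constants, when $\beta_k>0$ for $k\ge1$ and an arbitrarily small initial velocity is allowed.

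Define
$$t_0=0,\quad t_1=1,\quad t_{k+1}-t_k=\beta_k(t_k-t_{k-1}),\quad a_k=\frac{\eta_k}{t_{k+1}-t_k},\quad T=t_K.$$
We call $t_0,\dots,t_{K-1}$ the *nodes*. Then $x_k=x(t_k)$, where $x(\cdot)$ is continuous and piecewise affine, and its velocity jumps by $-a_k\nabla f(x(t_k))$ at the node $t_k$.

Let $a$ be the measure with mass $a_k$ at $t_k$. We write $a(u,v)$, $a[u,v]$ and so on for the masses of intervals. Dividing all times by a constant and multiplying all masses by it changes nothing.

**Definition.** A *link from $\tau$ to $\tau'$* consists of a time $v\in(\tau,\tau']$, a speed $V>0$, orthonormal vectors $e_{\rm in},e_{\rm out}\in\mathbb R^3$, and data $(g_k,f_k)\in\mathbb R^3\times\mathbb R$ for each node in $(\tau,v]$. Put
$$y(t)=V(t-\tau)e_{\rm in}-\sum_{\tau<t_k\le v}a_k(t-t_k)_+\,g_k,\qquad y_k=y(t_k),$$
and add an index $\star$ with $y_\star=g_\star=0$ and $f_\star=0$. We require, for all indices,

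* **(L1)** $Q_{ij}:=f_i-f_j-\langle g_j,y_i-y_j\rangle-\frac12\|g_i-g_j\|^2\ge0$;
* **(L2)** $\langle y_k,e_{\rm in}\rangle\ge0$, $\ \langle g_k,e_{\rm in}\rangle\ge0$ and $\langle g_k,e_{\rm out}\rangle\le0$;
* **(L3)** $\langle y_k-g_k,e_{\rm out}\rangle\le\langle y(\tau'),e_{\rm out}\rangle$.

The *gain* of the link is its output speed $-\sum_ka_k\langle g_k,e_{\rm out}\rangle$ divided by $V$.

Condition (L1) is the interpolation condition of [10]. It holds for data sampled from a convex $1$-smooth function. Multiplying $V$ and the $g_k$ by a positive constant, and the $f_k$ by its square, gives a link with the same gain.

We say that **$\tau\to\tau'$ with gain $G>0$** if there are links on successive non-overlapping subintervals of $[\tau,\tau']$ whose gains have product at least $G$. The empty chain has gain $1$, and using it is called *coasting*. Gains multiply under concatenation.

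**Proposition 3.** *Suppose $\tau_0<0$, $\tau<T$, and $\tau_0\to\tau$ with gain $G$. Put*
$$R=G\,\frac{T-\tau}{T-\tau_0},\qquad S=\sum_{t_k>\tau}a_k(T-t_k).$$
*There are a convex $2$-smooth $f\ge0$ on $\mathbb R^{2K+1}$ with $f(0)=0$, and a unit vector $e$, such that the trajectory with $x(t)=\frac{t-\tau_0}{T-\tau_0}e$ for $t\le0$ satisfies*
$$f(x(T))\ge\frac{R^2}{8(S+1)},\qquad\|\nabla f(x(T))\|\ge\frac R{2(S+1)}.$$

Here $\|x(0)\|\le1$, and the initial velocity tends to zero as $\tau_0\to-\infty$.

*Proof.* **One link.** Put $z_j=y_j-g_j$ and $Y_0=\langle y(\tau'),e_{\rm out}\rangle\ge0$, and define
$$F_1(z)=\max_j\Big\{f_j-\tfrac12\|g_j\|^2+\langle g_j,z-z_j\rangle-\langle g_j,e_{\rm out}\rangle\big(\langle z,e_{\rm out}\rangle-Y_0\big)_+\Big\}.$$
This function is convex by (L2), and nonnegative because of the index $\star$. Its Moreau envelope $F(y)=\min_z\{F_1(z)+\frac12\|y-z\|^2\}$ is convex, nonnegative and $1$-smooth. Moreover, $\nabla F(y)=g$ exactly when $g\in\partial F_1(y-g)$.

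By (L1) and (L3), the $k$th term attains the maximum at $z_k$ and has subgradient $g_k$ there. Hence $\nabla F(y_k)=g_k$. By (L1) and (L2), both $F$ and $\nabla F$ vanish on the ray $\{-te_{\rm in}:t\ge0\}$.

Finally, $F_1$ is nonincreasing in the output coordinate, and independent of it above $Y_0$. So $\partial_{e_{\rm out}}F\le0$, with equality where $\langle y,e_{\rm out}\rangle\ge Y_0$.

**Chaining.** At the current time $\tau$ we maintain a function $f$, a unit vector $e$, and numbers $Y\ge0$ and $V>0$ such that:

1. $f\ge0=f(0)$, and both $f$ and $\|x\|^2-\frac12\langle x,e\rangle^2-f(x)$ are convex;
2. $\partial_ef\le0$, with equality where $\langle x,e\rangle\ge Y$;
3. $\langle x(t),e\rangle\le Y$ for $t\le\tau$, and $\langle x(t),e\rangle=Y+V(t-\tau)$ for $t\ge\tau$.

At time $\tau_0$, take $f=0$ on $\mathbb R$, $Y=0$ and $V=1/(T-\tau_0)$. Coasting only raises $Y$.

To append a link, scale it to input speed $V$. Add two coordinates $z\in e_{\rm in}^\perp$, initially at rest at zero, and use
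$$f(x)+F\big((\langle x,e\rangle-Y)e_{\rm in}+z\big).$$
The new term exerts no force up to time $\tau$. By induction over the nodes, its argument equals $y(t)$ on $[\tau,v]$, because (L2) and property 2 show that the old $f$ exerts no force along $e$ there.

After time $v$, further forces can only increase the output speed. By time $\tau'$ the output coordinate is at least $Y_0$, and from then on it moves freely. So properties 1–3 hold at $\tau'$, with $e=e_{\rm out}$ and with $Y$ the current value of that coordinate. The speed has been multiplied by at least the gain.

Each link of positive gain uses a node, so the final dimension is at most $2K+1$.

**The last term.** At the end, $V(T-\tau)\ge R$. Put $\delta=R/(2S+2)$. Add $h(\langle x,e\rangle-Y)$ to $f$, where $h(0)=0$ and $h'(z)=\min(z_+,\delta)$. The sum is $2$-smooth, and
$$\langle x(T),e\rangle-Y\ge R-\delta S\ge R/2\ge\delta.$$
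Hence $f(x(T))\ge\delta R/4$ and $\partial_ef(x(T))=\delta$. ∎

## 3. Two kinds of link

In this section $\tau<u\le v$, $M=a[u,v]>0$, and
$$X(t)=\sum_{\tau<t_k<t}a_k(t-t_k).$$
The function $X$ is convex and vanishes at $\tau$, so $X(t)/(t-\tau)$ is nondecreasing. The first link is the Huber link of [6, 8].

**Lemma 4.** *If $\delta>0$, $4\delta\le u-\tau$ and $4\delta X(v)\le v-\tau$, then $\tau\to v+1/M$ with gain $\delta M$.*

*Proof.* Take $V=1$. Generate the data by running the dynamics on the convex $1$-smooth function $h(z)$, where $z=\langle y,e_{\rm in}-e_{\rm out}\rangle$, $h(0)=0$ and $h'(z)=\min(z_+/2,\delta)$. On $[\tau,v]$,
$$z(t)\ge t-\tau-2\delta X(t)\ge(t-\tau)/2.$$
This gives (L2), and it shows that $h'=\delta$ at all nodes of $[u,v]$. So the output speed is at least $\delta M$. The output coordinate is nondecreasing and grows by at least $\delta$ between $v$ and $v+1/M$, which gives (L3). ∎

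The constant lost in Lemma 4 would change the final exponent. The next link loses almost nothing.

**Lemma 5.** *For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$ with the following property. Suppose*
$$X(u)\ge C_\varepsilon\big(1+X(v)-X(u)\big).$$
*Put $\delta=(u-\tau)/X(u)$, and suppose that $(\tau,\tau+\delta)$ contains no node. Then $\tau\to v+1/M$ with gain $(1-\varepsilon)\delta M$.*

*Proof.* **A spiral of gradients.** Fix a small $\gamma>0$ and put $\Theta=\pi/2-2\gamma$. In the standard basis of $\mathbb R^3$, let
$$e_{\rm in}=\cos\gamma\,e_1+\sin\gamma\,e_2,\qquad e_{\rm out}=e_3,\qquad m=\sin\gamma\,e_2-\cos\gamma\,e_3,$$
$$G(\theta)=\mathrm e^{-\gamma\theta}(\cos\theta\,e_1+\sin\theta\,m),\qquad P(\omega)=\frac{\omega}{\cos\gamma}e_{\rm in}-e_1.$$
Then $\|G'\|^2\le2$ for $\theta\ge0$, $P(0)=-G(0)$, and
$$-\langle G'(\theta),G(\theta')\rangle=\mathrm e^{-\gamma(\theta+\theta')}\big(\gamma\cos(\theta-\theta')+\sin(\theta-\theta')\big),$$
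$$\langle G'(\theta),P(1)\rangle=\mathrm e^{-\gamma\theta}(\cos\theta-\gamma\sin\theta)\sin\gamma\tan\gamma.$$
Both expressions are positive for $0\le\theta'\le\theta\le\Theta$. By compactness there is $c\in(0,\gamma)$ such that, for all $\theta\in[0,\Theta]$,
$$\langle G'(\theta),z\rangle\ge2c\quad\text{for }z\in\{P(\omega):0\le\omega\le1+c\}\cup\{-G(\theta'):0\le\theta'\le\theta+c\}. \tag{1}$$
All these vectors $z$ have norm at most $1$.

Choose $\kappa\in(0,c/2]$ with $\mathrm e^{-c/\kappa}\le c/4$, and set $C_\varepsilon=\mathrm e^{\Theta/\kappa}(1+2/c)$.

**The data.** Put
$$D(t)=X(v)-X(t),\qquad D_0=1+D(u),\qquad U=D_0\,\mathrm e^{\Theta/\kappa}.$$
Let $s_0<u$ be the time with $D(s_0)=U$. The hypothesis gives $X(s_0)\ge2U/c$.

Let $\theta(t)$ be $\Theta-\kappa\log(D(t)/D_0)$, truncated to $[0,\Theta]$. It equals $0$ on $[\tau,s_0]$ and $\Theta$ on $[u,v]$, and it is $\kappa$-Lipschitz as a function of $X(t)$.

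Define $V$ by $V\cos\gamma=(X(s_0)+2U)/(s_0-\tau)$. Then
$$\frac1\delta\le V\cos\gamma\le(1+c)\frac{X(s_0)}{s_0-\tau}\le\frac{1+c}\delta. \tag{2}$$
The data of the link are the values at the nodes of
$$g(t)=G(\theta(t)),\qquad \phi(t)=2U-\tfrac12+\int_{s_0}^t\langle g,dy\rangle.$$

**Interpolation between nodes.** For $t<s_0$, convexity of $X$ and (2) give
$$y(s_0)-y(t)=(X(s_0)-X(t))P(\omega)\quad\text{for some }\omega\in[0,1+c].$$
Similarly, $Ve_{\rm in}-a(\tau,s_0]\,e_1=a(\tau,s_0]\,P(\omega)$ for some $\omega\in[0,1+c]$. So for $s_0<t<v$, away from the nodes, $y'(t)/X'(t)$ is a convex combination of this $P(\omega)$ and of vectors $-G(\theta')$ with $\theta'\le\theta(t)$. In particular, $\|y'\|\le X'$ there.

We claim that whenever $D_0\le D(s)\le U$ and $t\in[\tau,v]$,
$$\operatorname{sign}(t-s)\,\langle G'(\theta(s)),y(t)-y(s)\rangle\ge c\,|X(t)-X(s)|. \tag{3}$$
For $t<s$ this follows directly from (1).

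For $t>s$, integrate $\langle G'(\theta(s)),y'/X'\rangle$ against $dX$ over $[s,t]$. The integrand is at least $2c$ where $\theta\le\theta(s)+c$, and at least $-2$ elsewhere. On the latter set, $D\le\mathrm e^{-c/\kappa}D(s)$. That set therefore carries at most the fraction $c/4$ of $X(t)-X(s)$, and (3) follows.

For $t,t'\in[\tau,v]$, Fubini's theorem, (3) and the Lipschitz bound on $\theta$ now give
$$
\begin{aligned}
\phi(t)-\phi(t')-\langle g(t'),y(t)-y(t')\rangle
&=\int_{t'}^t\langle G'(\theta(s)),y(t)-y(s)\rangle\,d\theta(s)\\
&\ge\frac c{2\kappa}\big(\theta(t)-\theta(t')\big)^2\ \ge\ \tfrac12\|g(t)-g(t')\|^2.
\end{aligned}\tag{4}
$$

**Interpolation with $\star$.** On $[\tau,s_0]$ we have $\phi=\langle y,e_1\rangle-\frac12$. Taking $t=\tau$ in (4) gives $\langle g,y\rangle-\phi\ge\frac12$ everywhere. Hence $Q_{\star k}\ge0$.

On $[\tau,s_0]$ the function $\langle y,e_1\rangle$ is concave. It is at least $1$ at the first node after $\tau$, by (2) and the node-free interval, and it equals $2U$ at $s_0$. So $\phi\ge\frac12$ at the nodes up to $s_0$. After $s_0$ we have $\phi\ge2U-\frac12-U\ge\frac12$. Hence $Q_{k\star}\ge0$, and (L1) holds.

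**The remaining conditions.** The signs of the gradients in (L2) are immediate. We have $\langle y,e_{\rm in}\rangle\ge0$ up to $s_0$, and $\langle y,e_{\rm in}\rangle\ge2U\cos\gamma-U\ge0$ afterwards.

The quantity $-\langle G(\theta),e_{\rm out}\rangle$ increases on $[0,\Theta]$ to $\sigma=\mathrm e^{-\gamma\Theta}\sin\Theta\cos\gamma$. So the output speed is at least $\sigma M$, and (L3) holds at $v+1/M$. By (2), the gain is at least $\delta M\sigma\cos\gamma/(1+\gamma)$. This exceeds $(1-\varepsilon)\delta M$ when $\gamma$ is small. ∎

## 4. Amplification

Fix $\lambda\in(0,\frac14]$, and consider the linear equation $\psi''=-\lambda\psi\,a$. It says that $\psi$ is piecewise affine and that $\psi'$ jumps by $-\lambda a_k\psi(t_k)$ at $t_k$.

An interval $[\tau,\tau']$ is a *bounce* if the solution with $\psi(\tau)=0$ and $\psi'(\tau+)=1$ has its next zero at $\tau'$. The *ratio* of the bounce is $\rho=-\psi'(\tau'-)>0$.

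The next lemma shows that a bounce with $n$ nodes can be made to gain an extra factor $1+c/n$. We perturb the force at the nodes while barely changing the potential. The device is the distance-to-the-nodes function familiar from lower bounds for quadrature.

**Lemma 6.** *Let $[\tau,\tau']$ be a bounce with length $\ell$, ratio $\rho$, and $n$ interior nodes.*

*(a) We have $\tau\to\tau'$ with gain $\sqrt\rho$.*

*(b) Let $C_1\ge1$ and $c_1>0$. Suppose that $\lambda\ell\,a(\tau,\tau')\le C_1$, and that $\lambda\ell\,a(I)\ge c_1$ for every open subinterval $I$ of length $\ell/(32C_1)$. Then $\tau\to\tau'$ with gain $\sqrt{\rho(1+c/n)}$, where $c>0$ depends only on $C_1$ and $c_1$.*

*Proof.* Rescale so that the bounce is $[0,1]$. In both parts, $v=1$ and $e_{\rm out}=e_2$.

(a) Take $V=1$ and $e_{\rm in}=e_1$, and sample the function $\frac\lambda4\langle y,e_1-e_2\rangle^2$. The path is $y=\frac12(t+\psi,\,t-\psi,\,0)$. Conditions (L1)–(L3) hold, and the gain is $(1+\rho)/2\ge\sqrt\rho$.

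(b) Constants $c,C$ in this proof depend only on $C_1$ and $c_1$. Put $\mu=\lambda a$, $h=1/(32C_1)$ and $\varphi=1/(nJ^2)$. Here $J$ is a sufficiently large integer depending only on $C_1$ and $c_1$. On $[0,16h]$ we have $t/2\le\psi(t)\le t$.

**Perturbing the force.** Let $E_1$ be the trapezoidal function supported on $[0,3h]$ and equal to $1$ on $[h,2h]$. Let $E_2(t)=E_1(t-4h)$, and put
$$E=\varphi\left(\frac{E_2}{\int\psi E_2\,d\mu}-\frac{E_1}{\int\psi E_1\,d\mu}\right).$$
Both integrals are at least $c_1h/2$, so $E$ is $C\varphi$-Lipschitz.

Let $z$ solve $z''=-(z+E)\mu$ with $z(0)=0$ and $z'(0+)=1$. The Wronskian is
$$\psi z'-\psi'z=-\int_0^t\psi E\,d\mu.$$
It is nonnegative, equals $\varphi$ on $(3h,4h)$, and vanishes after $7h$. Since it equals $\psi^2(z/\psi)'$, we get $z\ge\psi$ on $[0,1]$ and
$$z=(1+\chi)\psi\ \text{ on }[7h,1],\qquad\chi\ge\frac{\varphi h}{(4h)^2}\ge2\varphi. \tag{5}$$

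For large $J$ we have $|E(t)|\le t/2$, and hence $0\le z+E\le2z$ on $[0,1]$. So $z$ is concave and $z(t)\le t$. It follows that $\frac14=1-24hC_1\le z'\le1$ on $[0,16h]$.

**A small potential.** On $[0,z(7h)]$ define $\tilde E$ by $\tilde E(z(t))=E(t)$. It is $C\varphi$-Lipschitz and vanishes at both ends. Split this interval into $J$ cells of equal length $d$, so that $c/J\le d\le1/J$. Let $Z$ consist of the cell endpoints and the points $z(t_k)$ with $0<t_k\le7h$.

Define $P$ by $P(0)=0$ and, on each cell,
$$P'=\tilde E-b\operatorname{dist}(\cdot,Z).$$
The constant $b$ is chosen cell by cell so that $P'$ has integral zero over the cell. Extend $P$ by zero to $\mathbb R$.

The set $Z$ cuts a cell into at most $n+1$ pieces. So the integral of the distance function over the cell is at least $d^2/(4n+4)$, and $|b|\le C\varphi nJ=C/J$. For large $J$ we conclude that
$$P'\text{ is 1-Lipschitz},\qquad|P|\le C\varphi/J,\qquad P'(z(t_k))=E(t_k)\ \text{ for }0<t_k\le16h.$$

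**Separating ascent from descent.** The potential $P$ must act only while $z$ is rising. A third coordinate makes this compatible with convexity. Put $\lambda'=\lambda/(2C_1)$, and let $\omega$ solve $\omega''=-\lambda'\omega\,a$ with $\omega(0)=0$ and $\omega'(0+)=\sqrt\varphi$. Since $\lambda'a(0,1)\le\frac12$, we have $\omega'\ge\sqrt\varphi/2$ on $(0,1)$.

Write $z_k,E_k,\omega_k$ for the values at $t_k$. Put $P_k=P(z_k)$ if $t_k\le16h$, and $P_k=0$ otherwise. Take $Ve_{\rm in}=e_1+\sqrt\varphi\,e_3$ and
$$g_k=\tfrac\lambda2(z_k+E_k)(e_1-e_2)+\lambda'\omega_ke_3,\qquad f_k=\tfrac\lambda2\big(\tfrac12z_k^2+P_k\big)+\tfrac{\lambda'}2\omega_k^2.$$
The path is $y=\big(\frac{t+z}2,\frac{t-z}2,\omega\big)$, and the index $\star$ corresponds to time $0$.

We check (L1). Two times in $[0,16h]$ sample the function $\frac\lambda2(\frac12z^2+P(z))+\frac{\lambda'}2\omega^2$, where $z=\langle y,e_1-e_2\rangle$ and $\omega=\langle y,e_3\rangle$. This function is convex and $1$-smooth. Two times in $[7h,1]$ sample the same function without $P$.

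Any other two times differ by at least $9h$. Writing $\Delta$ for the value at $i$ minus the value at $j$, we have
$$Q_{ij}=\tfrac\lambda2\Big[\tfrac12(\Delta z)^2+\Delta P-E_j\Delta z-\tfrac\lambda2(\Delta z+\Delta E)^2\Big]+\tfrac{\lambda'(1-\lambda')}2(\Delta\omega)^2.$$
The bracket is at least $-|\Delta P|-E_j^2-\frac14(\Delta E)^2\ge-C\varphi/J$. The last term is at least $c\lambda\varphi$. So $Q_{ij}\ge0$ for large $J$.

Conditions (L2) and (L3) follow from $0\le z+E\le2z$ and $\omega\ge0$. By (5), the gain is
$$\frac{1+\rho(1+\chi)}{2\sqrt{1+\varphi}}\ge\sqrt{\rho\,\frac{1+2\varphi}{1+\varphi}}\ge\sqrt{\rho(1+\varphi/2)}.\qquad∎$$

We now remove all regularity assumptions on the schedule.

**Lemma 7 (amplification).** *For every $A\ge2$ there is $C(A)$ with the following property. Suppose $(\tau,\tau+\Delta)$ contains at most $n$ nodes, where $n\ge1$, and*
$$\Delta\cdot a[\tau+\Delta,\tau+2\Delta]\ge C(A)\,n.$$
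*Then $\tau\to\tau+3\Delta$ with gain $A$.*

*Proof.* Rescale so that $\tau=0$ and $\Delta=1$, and put $M=a[1,2]$. Suppose the conclusion fails. By coasting, no subinterval of $[0,3]$ admits gain $A$. We derive a contradiction when $M/n$ is large. All constants, including $\lambda$, will depend only on $A$.

**Step 1: mass cannot increase abruptly.** For $0\le t-h<t\le1$, we claim that
$$M':=a\big[t,t+\tfrac h{8A}\big]\le8A\big(a(t-h,t)+1/h\big).$$
Otherwise, apply Lemma 4 with starting time $t-h$, $[u,v]=[t,t+h/(8A)]$ and $\delta=A/M'$. Its hypotheses hold, since $\delta\le h/8$ and $X(v)\le(v-t+h)M'/(4A)$. It gives gain $A$ before time $3$, which is impossible.

Iterating the claim, we get, with $D(B)=(1+8A)^{\lceil8AB\rceil}$,
$$a[t,t']\le D(B)\big(a(t-h,t)+1/h\big)\quad\text{if }0\le t-h<t\le t'\le1\text{ and }t'-t\le Bh. \tag{6}$$

Now fix
$$C_1=21A^{12}D(4A^{12}),\qquad c_1=\frac1{2A^{12}D(64C_1A^{12})},\qquad\lambda=\frac{c_1}{32C_1}.$$

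**Step 2: bounces cannot become much shorter.** Let $\zeta$ be the complex solution of $\zeta''=-\lambda\zeta a$ with $\zeta(0)=1$ and $\zeta'(0+)=\mathrm i$. The Wronskian $\operatorname{Im}(\bar\zeta\zeta')$ equals $1$. Hence $\zeta=|\zeta|\mathrm e^{\mathrm i\vartheta}$ with a $C^1$ phase satisfying $\vartheta'=|\zeta|^{-2}$.

The real solution vanishing at $t$ with slope $1$ is $|\zeta(t)||\zeta(\cdot)|\sin(\vartheta(\cdot)-\vartheta(t))$. So $[t,t']$ is a bounce exactly when $\vartheta(t')-\vartheta(t)=\pi$, and its ratio is then $|\zeta(t)|/|\zeta(t')|$. Applying Lemma 6(a) to consecutive bounces in $[0,3]$ gives
$$|\zeta(t')|^2\ge A^{-4}|\zeta(t)|^2\quad\text{whenever }\vartheta(t')-\vartheta(t)\in\pi\mathbb N.$$

Call an interval *slow* if $\vartheta$ increases by at most $\pi$ on it. Since $dt=|\zeta|^2d\vartheta$, the last inequality has the following consequence inside $[0,3]$:
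$$\text{if }I\text{ is slow, }I'\text{ lies to its right, and }\vartheta\text{ increases by at least }\pi\text{ on }I',\text{ then }|I'|\ge A^{-4}|I|. \tag{7}$$

We also need two classical estimates:
$$\lambda\,a(\text{closed middle third of }I)\le\frac{18}{|I|}\ \text{ for slow }I,\qquad\lambda\,a(\operatorname{int}I)\ge\frac1{|I|}\ \text{ for a bounce }I. \tag{8}$$
For the first, take a solution that is nonnegative, hence concave, on $I$, with maximum $1$. It is at least $\frac13$ on the middle third, and its slope drops there by at most $6/|I|$. For the second, note that $\psi\le|I|$ and that $\psi'$ drops by at least $1$.

**Step 3: there are many bounces.** Suppose a slow interval in $[0,\frac34]$ has length $h$. By (7), all intervals of length $h/(2A^4)$ in $[\frac34,3]$ are slow. Covering $[1,2]$ by their middle thirds and using (8) gives $M\le C/h^2$. Hence
$$N:=\Big\lfloor\frac{\vartheta(3/4)-\vartheta(1/2)}\pi\Big\rfloor\ge c\sqrt M-1.$$

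Advancing the phase by $N\pi$ maps $[\frac14,\frac12]$ into $[\frac14,\frac34]$. By the mean value theorem, this map has derivative at most $2$ at some point $\tau_0$. Let $[\tau_{i-1},\tau_i]$, for $1\le i\le N$, be the consecutive bounces starting there. Denote their lengths, ratios and numbers of interior nodes by $\ell_i$, $\rho_i$ and $n_i$. The derivative equals $|\zeta(\tau_N)|^2/|\zeta(\tau_0)|^2$, so
$$\prod_i\rho_i\ge2^{-1/2},\qquad\sum_in_i\le n. \tag{9}$$

**Step 4: most bounces are regular.** The interval $[0,\frac14]$ contains a node-free open interval of length $1/(4n+4)$, and such an interval is slow. By (7),
$$\frac{A^{-4}}{4n+4}\le\ell_i\le1,\qquad\ell_j\ge A^{-4}\ell_i\quad(j\ge i).$$

Call an index $1<i<N$ *good* if $\ell_{i+1}\le A^8\ell_{i-1}$, and *bad* otherwise. From one bad index to the next of the same parity, $\ell_{i-1}$ grows by a factor of at least $A^4$. So there are at most $C\log(n+1)$ bad indices. When $M/n$ is large, at least $N/2$ indices are therefore good.

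Let $i$ be good. Then $\ell_i\le A^{12}\ell_{i-1}$ and $\ell_{i+1}\le A^{12}\ell_i$. Apply (6) with $(t-h,t)$ the middle third of bounce $i-1$, and with $t'=\tau_i$. Together with (8), this gives
$$\lambda\ell_i\,a(\tau_{i-1},\tau_i)\le C_1.$$
Next let $I$ be an open subinterval of bounce $i$ of length $\ell_i/(32C_1)$. Apply (6) with $(t-h,t)=I$ and $t'=\tau_{i+1}$, and use (8) for bounce $i+1$. This gives
$$A^{-12}\le D(64C_1A^{12})\big(\lambda\ell_i\,a(I)+32C_1\lambda\big).$$
By the choice of $\lambda$, we get $\lambda\ell_i\,a(I)\ge c_1$. So Lemma 6(b) applies to every good bounce.

**Step 5: conclusion.** Use Lemma 6(b) on the good bounces and Lemma 6(a) on the others. By (9) and Cauchy–Schwarz, the square of the total gain is at least
$$2^{-1/2}\prod_{i\text{ good}}\Big(1+\frac c{n_i}\Big)\ge c'\frac{N^2}n\ge c''\frac Mn.$$
This exceeds $A^2$ when $M/n$ is large, a contradiction. ∎

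## 5. Logarithmic time

Give each time $t<T$ the *log-time* $\xi=-\log(T-t)$. Let $w$ be the measure on the log-time axis with mass
$$w_k=a_k(T-t_k)$$
at the node $t_k$. This is the weight of $\nabla f(x_k)$ in $x_K$, also used in [8].

Let $\tau,\tau'$ have log-times $\xi,\xi'$. We say that **$\xi\Rightarrow\xi'$ with factor $R$** if $\tau\to\tau'$ with gain $R\,\mathrm e^{\xi'-\xi}$. This is the quantity $R$ of Proposition 3. Factors multiply, and coasting has factor $\mathrm e^{-(\xi'-\xi)}$.

**Lemma 8.**

*(a) Suppose $\xi+1\le\xi_1\le\xi_2\le\xi_1+2$, $\ w(\xi,\xi_1)\le s$, and $w[\xi_1,\xi_2]\ge b\ge20$. Then $\xi\Rightarrow\xi_2+20/b$ with factor $\mathrm e^{-3}b/(8(s+b))$.*

*(b) For $\varepsilon\in(0,1)$ and $B\ge1$ there are $d\in(0,\frac12)$ and $C$ with the following property. Suppose*
$$\xi+1\le\xi_1,\quad w(\xi,\xi_1)\le s,\quad w[\xi_1,\xi_1+d]\ge b,\quad C\le b\le Bs,\quad s\ge Cn,$$
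*where $n\ge1$ bounds the number of nodes in $(\xi,\xi_1)$. Then $\xi\Rightarrow\xi_1+2d$ with factor $(1-\varepsilon)b/s$.*

*(c) For $A\ge2$ and $d\in(0,1]$ there is $C$ with the following property. Suppose $\xi+d\le\xi'\le\xi+5$ and $w[\xi+d,\xi']\ge Cn$, where $n\ge1$ bounds the number of nodes in $(\xi,\xi']$. Then $\xi\Rightarrow\xi'+1$ with factor $A$.*

*Proof.* Let $\tau$ have log-time $\xi$. In (a) and (b), let $u$ have log-time $\xi_1$; in (b), also put $\xi_2=\xi_1+d$. Let $v$ be the first node at which the weights of the nodes in $[u,v]$ sum to at least $b$. Then
$$M=a[u,v]\ge\frac b{T-u},\qquad X(v)\le s+b.$$
For $b\ge20$ we also have
$$T-v-1/M\ge\mathrm e^{-\xi_2}(1-\mathrm e^2/b)\ge\mathrm e^{-\xi_2-20/b}.$$
So the links of Section 3 end by log-time $\xi_2+20/b$.

(a) Since $u-\tau\ge(T-\tau)/2$, Lemma 4 applies with $\delta=(T-\tau)/(8(s+b))$. Coasting to the stated log-time gives the stated factor.

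(b) Put $\varepsilon'=\varepsilon/4$. By pigeonhole, we can coast for at most $\varepsilon'(u-\tau)$ to a new starting time $\tau$ that is followed by a node-free interval of length $\varepsilon'(u-\tau)/(n+1)$. This coasting has factor at least $1-\varepsilon'$, and we still have $u-\tau\ge(T-\tau)/2$. Comparing term by term with the weights gives
$$X(u)\le s\,\frac{u-\tau}{T-\tau},\qquad X(v)-X(u)\le d(s+b)\le d(1+B)s.$$
Choose $d$ small, and then $C\ge20/d$ large. There are two cases.

* If $X(u)\le s/16$, then $X(v)\le s/8$. Lemma 4 applies with $\delta=(T-\tau)/s$.
* If $X(u)>s/16$, then $X(u)\ge C_{\varepsilon'}(1+X(v)-X(u))$. Also $\delta=(u-\tau)/X(u)$ lies between $(T-\tau)/s$ and $\varepsilon'(u-\tau)/(n+1)$. Lemma 5 applies with $\varepsilon'$.

In both cases we reach $\xi_1+2d$ with total factor at least $(1-\varepsilon')^2\mathrm e^{-2d}b/s\ge(1-\varepsilon)b/s$.

(c) Rescale so that $T-\tau=1$. Then $a_k\ge w_k$ for the nodes after $\tau$. Put $\Delta=d\,\mathrm e^{-6}/2$.

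Cover the time interval corresponding to $[\xi+d,\xi']$ by at most $1+1/\Delta$ intervals $[t,t+\Delta]$ whose left endpoints lie in it. One of them has $a$-mass at least $Cn/(1+1/\Delta)$. For this interval, $t-\Delta\ge\tau$, and $t+2\Delta$ has log-time at most $\xi'+1$. For large $C$, Lemma 7 gives $t-\Delta\to t+2\Delta$ with gain $\mathrm e^6A$. Coast before and after. ∎

## 6. The silver inequality

This section is the only source of the number $p$. Selection results of this kind underlie the gradient descent bounds in [4, 6]. We give a self-contained proof of the form we need.

**Lemma 9.** *Let $r>p$, $\Lambda=4^{r-p}$, and $b_1,\dots,b_{k-1}\ge0$. There are integers $0=j_0<j_1<\dots<j_m=k$ such that, with $s_i=j_i-j_{i-1}+\sum_{j_{i-1}<l<j_i}b_l$,*
$$\frac{\prod_{i=1}^{m-1}b_{j_i}}{\prod_{i=1}^ms_i}\ge\Lambda^{m-1}k^{-r}.$$

*Proof.* We first show that $(1+x^p)(1+(1-x)^p)\le2$ on $[0,1]$. On $(0,\frac12)$, the derivative of the left side has the sign of
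$$1-2x+(1-x)^{1-p}-x^{1-p}.$$
This expression is concave there, tends to $-\infty$ at $0$, and vanishes at $\frac12$. So the maximum of the product on $[0,\frac12]$ is attained at an endpoint. Both endpoint values equal $2$, because $2^{-p}=\sqrt2-1$. Symmetry gives the inequality on $[0,1]$. It follows that
$$1-x^r-(1-x)^r\ge(x(1-x))^p\ge\Lambda\,(x(1-x))^r. \tag{10}$$

Put $n_i=j_i-j_{i-1}$. Among the partitions with $s_i\le n_i^r$ for all $i$, choose one with the fewest parts. Such partitions exist, since the finest one qualifies. Write $B_i=b_{j_i}$.

No two or more consecutive parts can be merged. Hence, for every integer interval $I\subset\{1,\dots,m\}$,
$$d(I):=\sum_{i\in I}n_i^r+\sum_{i:\ i,i+1\in I}B_i-\Big(\sum_{i\in I}n_i\Big)^r\ge0. \tag{11}$$
It suffices to show that, for any positive $n_i$, the constraints (11) imply
$$\prod_iB_i\ge\Lambda^{m-1}\frac{\prod_in_i^r}{(\sum_in_i)^r}.$$

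We use induction on $m$, the case $m=1$ being trivial. The constraints bound each $B_i$ away from zero, so we may assume that $B$ minimizes $\prod B_i$ subject to (11). Call $I$ *tight* if $|I|\ge2$ and $d(I)=0$. Some interval is tight, since otherwise we could decrease $B$.

If two tight intervals $I,I'$ intersect and neither contains the other, strict convexity of $x^r$ gives $d(I\cup I')+d(I\cap I')<0$. This is impossible. So a minimal tight interval $I$ is contained in, or disjoint from, each other tight interval.

If $|I|\ge3$, we could move a small amount in either direction between two of its $B_i$ while keeping (11). Strict concavity of the logarithm would then contradict the minimality of $B$. So $I=\{i,i+1\}$, and (10) gives
$$B_i=(n_i+n_{i+1})^r-n_i^r-n_{i+1}^r\ge\Lambda\frac{n_i^rn_{i+1}^r}{(n_i+n_{i+1})^r}.$$
Replace $n_i,n_{i+1}$ by their sum and delete $B_i$. This preserves (11), and the induction hypothesis completes the proof. ∎

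## 7. Proofs of the theorems

Fix $p<r<q$. For integers $l$, put $W_l=w(l,l+1]$, the weight of the $l$th *window*. The next lemma carries the motion up to and across the next heavy window.

**Lemma 10.** *There is an absolute constant $c>0$, and for each integer $H\ge6$ a constant $C_H$ depending also on $r$, with the following property. Let $\sigma\ge20$, and let $i\le j$ be integers such that*
$$W_l<H\sigma\quad(i\le l<j),\qquad W_j\ge H\sigma.$$
*Put $\nu=\sum_{l=i}^j\min(1,W_l/\sigma)\ge1$, and let $n$ be the number of nodes in $(i-1,j+1]$.*

*Then $i-1\Rightarrow j+2$ with factor $c\,\nu^{-r}$. If moreover $\nu\le H^2$ and $\sigma\ge C_Hn$, this holds with factor $cH\nu^{-r}$.*

*Proof.* In this proof, $c$ denotes absolute positive constants. Note that $w(i,j]+H\sigma\le\nu H\sigma$. Therefore
$$\xi\Rightarrow j+2\ \text{ with factor }c/\nu,\qquad\text{for every }\xi\in[i,j+2]. \tag{12}$$
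Indeed, if $\xi\ge j-1$ we coast. Otherwise we apply Lemma 8(a) to $[j,j+1]$ with $b=H\sigma$, and then coast. Coasting from $i-1$ to $i$ and using (12) proves the first assertion.

For the second, fix $\varepsilon\le\frac12$ with $(1-\varepsilon)\Lambda\ge1$. Let $d$ be given by Lemma 8(b) for this $\varepsilon$ and $B=H^3$. Take $C_H\ge40/d$ large enough for Lemma 8(b), and for Lemma 8(c) with $A=H^6$ and with each of the separations $1$ and $d/2$.

Define the quantiles
$$z_m=\min\{z>i:w(i,z]\ge m\sigma\},\qquad1\le m\le m_*:=\lfloor w(i,j]/\sigma\rfloor+H.$$
We have $m_*\le\nu H\le H^3$. All quantiles lie in $(i,j+1]$, and the last $H$ lie in $(j,j+1]$. For $m<m'$,
$$w(z_m,z_{m'})\le(m'-m)\sigma\le w[z_m,z_{m'}],\qquad w(i,z_m)\le m\sigma. \tag{13}$$

Split the sequence $(z_m)$ into *clusters*: maximal runs $z_\alpha,\dots,z_\omega$ whose consecutive differences are at most $2$.

The closed interval between two successive clusters has weight at least $\sigma$. So the windows meeting it contribute at least $1$ to $\nu$. Each window meets at most two such intervals. Hence the number $k$ of clusters satisfies $k\le1+2\nu\le3\nu$.

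**Case 1: $z_1\le i+1$.** Lemma 8(c) gives $i-1\Rightarrow i+2$ with factor $H^6$. Finish with (12).

In the remaining cases $z_1>i+1$, and we begin by coasting to $i$.

**Case 2: some cluster with at least four points has $z_{\omega-1}-z_{\alpha+1}>d$.** Apply Lemma 8(a) to $[z_\alpha,z_{\alpha+1}]$ with $b=\sigma$. Since $20/\sigma\le d/2$, this gives $i\Rightarrow\xi:=z_{\alpha+1}+d/2$ with factor $cH^{-3}$.

Let $m\le\omega-1$ be the first index with $z_m>z_{\alpha+1}+d$. The interval $[z_m,z_{m+1}]$ lies in $[\xi+d/2,\xi+5]$ and has weight at least $\sigma$. So Lemma 8(c) gives $\xi\Rightarrow z_{m+1}+1$ with factor $H^6$. Finish with (12). The total factor is at least $cH^3/\nu\ge cH$.

**Case 3: every cluster with at least four points has $z_{\omega-1}-z_{\alpha+1}\le d$.** For the $l$th cluster put $b_l=\frac13(\text{number of points}-3)_+$. If $b_l>0$, call $[z_{\alpha+1},z_{\omega-1}]$ the *core* of the cluster. The core has length at most $d$, and by (13) its weight is at least $3\sigma b_l$.

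Also by (13), the weight strictly between the cores of clusters $l<l'$ is at most
$$3\sigma\Big(l'-l+\sum_{l<l''<l'}b_{l''}\Big).$$
The same bound, with $l=0$, holds between log-time $i$ and the core of cluster $l'$.

The last cluster has $b_k\ge(H-3)/3\ge H/6$. Choose $j_1,\dots,j_m=k$ by Lemma 9. All the selected $b_{j_l}$ are positive.

Apply Lemma 8(b) to the selected cores in turn, with $b=3\sigma b_{j_l}$ and $s=3\sigma s_l$. Each application ends after its own core, and at least one unit before the next selected core. Also $\sigma\le b\le H^3s$ and $s\ge\sigma$. So all the hypotheses hold. The product of the factors is
$$(1-\varepsilon)^m\prod_{l=1}^m\frac{b_{j_l}}{s_l}\ge(1-\varepsilon)^m\Lambda^{m-1}b_kk^{-r}\ge\frac H{12}(3\nu)^{-r}.$$
The last application ends in $[j,j+2]$, and we coast to $j+2$. Since Theorem 1 only gets stronger as $q$ decreases, we may assume $r<2$, so the constant is absolute. ∎

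### Proof of Theorem 1

We choose $H$ large, and then $C_*$ large, both depending only on $q$ and $r$.

Let $\xi$ be an integer. List the weights $W_l$ with $l\ge\xi+1$ in decreasing order as $W_{(1)}\ge W_{(2)}\ge\cdots$. At most $K$ of them are nonzero. Put
$$\Pi(\xi)=\max_m\,m^qW_{(m)}.$$

**Claim.** If $\Pi(\xi)>C_*K^q$, then $\xi\Rightarrow\xi'$ with factor $1$, for some integer $\xi'$ such that $(\xi,\xi']$ contains a node.

To prove the claim, let $m\le K$ attain the maximum, and define $\sigma$ by $H\sigma=W_{(m)}$. Then
$$H\sigma\ge C_*K/m,\qquad W_{(l)}\le H\sigma(m/l)^q\quad\text{for all }l.$$
In particular $\sigma\ge20$ for large $C_*$, and
$$\sum_{l\ge\xi+1}\min(1,W_l/\sigma)\le\int_0^\infty\min\big(1,H(m/x)^q\big)\,dx=\frac q{q-1}\,mH^{1/q}. \tag{14}$$

We form blocks as follows. Start with $i=\xi+1$. Let $j\ge i$ be the first index with $W_j\ge H\sigma$, and record the block $(i,j)$. Repeat with $i=j+3$, until no such $j$ remains.

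At least $m$ windows have weight at least $H\sigma$, and each block accounts for at most three of them. So there are at least $m/3$ blocks. The transitions $i-1\Rightarrow j+2$ given by Lemma 10 concatenate, starting at $\xi$.

Put $C_q=3q/(q-1)$. By (14), the average of $\nu$ over the blocks is at most $C_qH^{1/q}$. The average of $n$ is at most $3K/m\le3H\sigma/C_*$.

Take $C_*\ge3H^2C_H$. By Markov's inequality, the fraction of blocks with $\nu>H^2$ or $\sigma<C_Hn$ is at most $(C_q+1)/H$. By Lemma 10 and the arithmetic–geometric mean inequality, the geometric mean of the factors is at least
$$c\,H^{1-(C_q+1)/H}\big(C_qH^{1/q}\big)^{-r}.$$
Since $r<q$, this is at least $1$ for large $H$. The claim follows.

Now start at an arbitrarily negative integer $\xi_0$, and apply the claim as long as it applies. Each application passes a node, so the process stops. We obtain $\xi_0\Rightarrow\xi$ with factor $1$, where $\Pi(\xi)\le C_*K^q$.

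Coast to $\xi+1$. The remaining weight is
$$S=w(\xi+1,\infty)\le C_*K^q\sum_{l\ge1}l^{-q}.$$
Proposition 3, with $R=1/\mathrm e$, gives both lower bounds with constants depending only on $q$. The initial velocity tends to zero as $\xi_0\to-\infty$, so the continuity argument of Section 2 completes the proof. ∎

### Proof of Theorem 2

Again scale to $L=2$. Constants may now depend on $s$. For this schedule,
$$t_{k+1}-t_k=\frac6{(k+1)(k+2)(k+3)},\qquad a_k\sim\frac{sk^3}6,$$
and $T$ is bounded independently of $K$.

Fix an integer $m$ with $sm(m-1)>2C(2)(m+1)$, where $C(2)$ is the constant of Lemma 7. Put $\Delta=m(t_{k+1}-t_k)$. For all $k$ beyond some $k_0$, with $k+4m<K$:

* the interval $(t_k,t_k+\Delta)$ contains at most $m+1$ nodes;
* $\Delta\cdot a[t_k+\Delta,t_k+2\Delta]\ge sm(m-1)/2$;
* $t_k+3\Delta\le t_{k+4m}$.

So Lemma 7 gives $t_k\to t_{k+4m}$ with gain $2$.

Since $a[t_1,t_{k_0}]$ has order $k_0^4$, we may enlarge $k_0$ so that $1/a[t_1,t_{k_0}]\le t_{k_0+1}-t_{k_0}$. For every $\tau_0\le-1$, Lemma 4 with $[u,v]=[t_1,t_{k_0}]$ then gives $\tau_0\to t_{k_0+1}$ with gain $c(T-\tau_0)$.

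Concatenating these transitions, we can apply Proposition 3 with $R\ge c\,2^{K/(4m)}K^{-3}$ and $S\le CK^4$. Letting $\tau_0\to-\infty$ proves the theorem. ∎
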